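\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\db}{\overline\partial}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\nn}{{\bf N}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\var}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[The $\db$-equation on variable domains]{The $\db$-equation on variable
pseudoconvex domains with nonsmooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
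We study boundary regularity for the $\db$-equation on domains that move with a
parameter. For strictly pseudoconvex domains with $C^2$ boundary and Lipschitz
dependence on the parameter, we obtain a gain of half a derivative in H\"older
spaces of all orders in the space variables and the parameter. The Lipschitz
condition cannot be weakened to a H\"older condition. For weakly pseudoconvex
domains with Lipschitz boundary, we construct one homotopy operator that
preserves all Sobolev spaces. Both results extend to families of Stein manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper deals with solutions of $\db u^t=f^t$ up to the boundary, when both
the form $f^t$ and the domain $D^t\subset\cc^n$ vary with $t\in[0,1]$. We use the
setting of Gong and Kim~\cite{GK18}. The \emph{total space}
$\cD=\bigcup_tD^t\times\{t\}$ is always assumed to be bounded and open in
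$\cc^n\times[0,1]$. We ask how much smoothness its boundary must have for $u^t$
to have the optimal regularity in $z$ and $t$.

We begin with the conditions on the boundary. Put $d=2n$. The family $\{D^t\}$
has \emph{Lipschitz boundary} if, near each boundary point of $\cD$ in
$\cc^n\times[0,1]$ and after a rotation of $\rr^d$, the set $\cD$ is given by
\begin{equation}\label{graph}
x_d>h(x',t),
\end{equation}
where $h$ is continuous and is Lipschitz in $x'$ uniformly in $t$. The family is
\emph{$\theta$-H\"older in $t$}, $0<\theta\leq1$, if moreover
$|h(x',t)-h(x',t')|\leq C|t-t'|^\theta$. For $\theta=1$ we call it
\emph{Lipschitz in $t$}. It has \emph{$C^{2,0}$ boundary} if $\cD$ has local
defining functions $r^t(x)$, with $\nabla_xr^t\neq0$, whose $x$-derivatives of
order at most two are continuous in $(x,t)$.

Next come the function spaces. For $j\leq a$, the space $C^{a,j}(\ov\cD)$
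of~\cite{GK18} consists of the families $\{f^t\}$ such that $\pd_t^i\pd_x^Lf^t$
extends continuously to $\ov\cD$ for $i\leq j$, $i+|L|\leq a$, and $\pd_t^if^t$
is bounded in $C^{a-i}(\ov{D^t})$. Infinite indices denote intersections. For
$s\in\rr$, let $H^s(D)$ and $\La^s(D)$ be the spaces of restrictions to $D$ of
the $L^2$ Sobolev space and the H\"older--Zygmund space on $\cc^n$. For $X=H$ or
$\La$ and $j\in\nn=\{0,1,\dots\}$, the space $X^{s,j}(\ov\cD)$ is defined by the
norm
\begin{equation}\label{norm}
\|f\|_{X^{s,j}}=\sum_{i\leq j}\sup_t\|\pd_t^if^t\|_{X^{s-i/\theta}(D^t)};
\end{equation}
see Definition~\ref{defX}. When $\theta=1$ and $a>j$ is not an integer, we have
$\La^{a,j}(\ov\cD)=C^{a,j}(\ov\cD)$.

By \emph{homotopy operators} we mean linear operators $S^t$ that lower the degree
of a form by one and satisfy
\begin{equation}\label{htf}
f=\db S^tf+S^t\db f\quad\text{on $D^t$}
\end{equation}
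for all $(0,q)$-forms $f$, $1\leq q\leq n$, with coefficients in
$\bigcup_sH^s(D^t)$. We write $S\{f^t\}=\{S^tf^t\}$. Our main result is the
following.

\begin{thm}\label{main}
Let $\{D^t\}$ be a family of pseudoconvex domains with Lipschitz boundary. Let
$j$ range over $\nn$ if the family is $\theta$-H\"older in $t$, and let $j=0$
otherwise.
\begin{itemize}
\item[$(i)$] If $\{D^t\}$ has $C^{2,0}$ boundary and each $D^t$ is strictly
pseudoconvex, there are homotopy operators such that
$$S\colon\La^{s,j}(\ov\cD)\to\La^{s+1/2,j}(\ov\cD)$$
is bounded for all $s\in\rr$ and all $j$.
\item[$(ii)$] Without further assumptions, there are homotopy operators such that
$$S\colon H^{s,j}(\ov\cD)\to H^{s,j}(\ov\cD)$$
is bounded for all $s\in\rr$ and all $j$.
\end{itemize}
In each case the operators do not depend on $s$ or $j$.
\end{thm}

\begin{cor}\label{cor}
Let $f^t$ be $\db$-closed $(0,q)$-forms on $D^t$, $q\geq1$.
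\begin{itemize}
\item[$(i)$] Let the domains be strictly pseudoconvex, with $C^{2,0}$ boundary,
and Lipschitz in $t$. If $\{f^t\}\in C^{a,j}(\ov\cD)$, where
$0\leq j\leq a\leq\infty$ and $a+\frac12\notin\nn$, then $\db u^t=f^t$ has
solutions with $\{u^t\}\in C^{a+1/2,j}(\ov\cD)$.
\item[$(ii)$] Let the domains be pseudoconvex, with Lipschitz boundary, and
H\"older in $t$. If $\{f^t\}\in C^{\infty,j}(\ov\cD)$, $0\leq j\leq\infty$, there
are solutions with $\{u^t\}\in C^{\infty,j}(\ov\cD)$.
\item[$(iii)$] On a fixed bounded pseudoconvex domain $D$ with Lipschitz
boundary, there is a linear solution operator for $\db$ that preserves $H^s(D)$
for every $s\in\rr$, and hence preserves $C^\infty(\ov D)$.
\end{itemize}
\end{cor}

Gong and Kim~\cite[Theorem 1.1$(i)$]{GK18} proved part $(i)$ of the corollary for
$a=k+1$, $k\geq j$, assuming that the boundary is of class $C^{k+2,j}$. Our
hypothesis is weaker and does not grow with $k$ or $j$. For example, the balls of
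radius $1+|t-\frac12|$ admit $C^{\infty,\infty}$ solutions for
$C^{\infty,\infty}$ data. Gong and Kim also asked about weakly pseudoconvex
domains and about families of Stein manifolds. Theorem~\ref{main}$(ii)$ and
Theorem~\ref{stein} answer these questions for relatively compact total spaces.

The loss of $1/\theta$ derivatives for each $\pd_t$ in \eqref{norm} cannot be
avoided, even if the form does not depend on $t$.

\begin{thm}\label{sharp}
Let $n\geq2$, $0<\theta\leq1$ and $a>0$. There are a family of strictly convex
domains, with $C^{2,0}$ boundary and $\theta$-H\"older in $t$, and a $\db$-closed
$(0,1)$-form $f$, independent of $t$ and bounded in $\La^a(D^t)$, with the
following property. If $\db u^t=f$ on $D^t$, $u^t$ is $C^1$ in $t$, and
$$
\sup_t\|u^t\|_{\La^{a+1/2}(D^t)}+\sup_t\|\pd_tu^t\|_{\La^b(D^t)}<\infty
$$
for some $b>0$, then $b\leq a+\frac12-\frac1\theta$.
\end{thm}

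Thus Corollary~\ref{cor}$(i)$ fails, already for $j=1$, if ``Lipschitz in $t$''
is replaced by ``$\theta$-H\"older in $t$'' for any $\theta<1$.
Example~\ref{contex} shows that continuity in $t$ is not enough in
Corollary~\ref{cor}$(ii)$.

We now recall earlier work, starting with a fixed domain. For strictly
pseudoconvex domains, the sharp H\"older estimates go back to Henkin and
Romanov~\cite{HR71}, Siu~\cite{Si74}, and Lieb and Range~\cite{LR80}.
Gong~\cite{Go19} proved the estimate $\La^s\to\La^{s+1/2}$ for $s>1$ with only
$C^2$ boundary. After work of Shi and Yao~\cite{SY21}, Yao~\cite{Ya24} obtained
it for all real $s$, also on some $C^{1,1}$ domains. So
Theorem~\ref{main}$(i)$ is known for a constant family.

For smoothly bounded weakly pseudoconvex domains, Kohn~\cite{Ko73} obtained
solutions in $H^s$, by an operator that depends on $s$, and solutions in
$C^\infty(\ov D)$. The canonical solution need not be regular \cite{Ch96}. The
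problem of finding one operator for all $s$ was studied for $n=2$ by
Ehsani~\cite{Eh14}. Michel and Shaw~\cite{MS99} obtained smooth solutions for
piecewise smooth boundaries, and Harrington~\cite{Ha09} obtained $H^1$ estimates
for $C^2$ boundaries. For general Lipschitz boundaries the $H^1$ estimate is tied
to a closed range problem on domains with holes, which Fu, Laurent-Thi\'ebaut and
Shaw~\cite{FLS17} leave open. To our knowledge Corollary~\ref{cor}$(iii)$ is new.

Dependence on a parameter was studied by Hamilton~\cite{Ha77}, Greene and
Krantz~\cite{GK82}, Diederich and Ohsawa~\cite{DO91}, and Cho and
Choi~\cite{CC08}. The last paper gives Sobolev estimates in the space and
parameter variables on smoothly bounded pseudoconvex manifolds; see
also~\cite{Up26} for compactness estimates in smooth families. For $C^2$ strictly
pseudoconvex domains, Simon~\cite{Si19} constructed solution operators with
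sup-norm estimates and continuous dependence on the domain.
Forstneri\v c~\cite{Fo25} treated families of open Riemann surfaces, and
Forstneri\v c and Sigur{\dh}ard\'ottir~\cite{FS25} treated continuous dependence
on tame families of Stein manifolds.

Our proof splits a form into dyadic pieces by Rychkov's reproducing
formula~\cite{Ry99}, whose kernels are supported in cones. Shi and
Yao~\cite{SY21} first applied that formula to $\db$. The piece of frequency $2^k$
is defined slightly outside $D^t$. We can therefore freeze the domain on
parameter intervals of length $2^{-k/\theta}$, which carries out at every scale
what \cite{GK18} does at one scale. Solving on the frozen domains gives a
parametrix; compare~\cite{Ya24}. In the weakly pseudoconvex case its remainder is
made small by a large weight, which is Kohn's idea~\cite{Ko73}, and an infinite
product of such remainders gives one operator for all $s$. In the strictly
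pseudoconvex case the remainder gains half a derivative.

We do not know whether Theorem~\ref{main}$(ii)$ holds for boundaries rougher than
Lipschitz, or whether part $(i)$ holds for all $C^{1,1}$ strictly pseudoconvex
domains. The interior regularity theorem of~\cite{GK18} is not considered here.

The sections are arranged as follows. Section~\ref{sec2} contains two lemmas on
convolutions and the definition of the spaces. The parametrix is constructed in
section~\ref{sec3}. Part $(ii)$ of Theorem~\ref{main} is proved in
section~\ref{sec4}, and part $(i)$ in section~\ref{sec5}. Families of Stein
manifolds are treated in section~\ref{sec6}, and the counterexamples in
section~\ref{sec7}.

\section{H\"older and Sobolev spaces on variable domains}\label{sec2}

In this section we treat the two scales of spaces together. Put $p=2$ when $X=H$
and $p=\infty$ when $X=\La$, and write $\kappa=1/\theta$. Norms and convolutions
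of forms are taken coefficientwise. All constants below stay bounded when $s$
stays in a bounded set.

A sequence $(a_k)_{k\geq k_0}$ of Schwartz functions on $\rr^d$, $k_0\geq0$, is
called \emph{admissible} if for all $L$ and $N$
\begin{equation}\label{adm}
\begin{gathered}
|\pd^La_k(y)|\leq C_{L,N}2^{k(d+|L|)}(1+2^k|y|)^{-N},\quad k\geq k_0,\\
\Bigl|\int y^La_k(y)\,dy\Bigr|\leq C_{L,N}2^{-kN},\quad k>k_0.
\end{gathered}
\end{equation}
The usual Littlewood--Paley kernels $(\Delta_k)_{k\geq0}$ are admissible, and
there is an admissible sequence $(\tilde\Delta_k)$ with
$\tilde\Delta_k*\Delta_k=\Delta_k$. Recall that
$$
\|F\|_{X^s(\cc^n)}=\bigl\|(2^{ks}\|\Delta_k*F\|_{L^p})_k\bigr\|_{\ell^p}.
$$
The space $X^s(D)$ carries the quotient norm. For $0\leq\gamma<1$ we also use
$$
\|G\|_{p,\gamma}=\|G\|_{L^p}+\sup_{y\neq0}|y|^{-\gamma}\|G(\cdot+y)-G\|_{L^p}.
$$
This norm is equivalent to the $L^p$ norm if $\gamma=0$. It is the $C^\gamma$
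norm if $p=\infty$ and $\gamma>0$.

The next two lemmas are standard. We prove them because the uniformity in $k_0$
in the first one will be essential.

\begin{lemma}\label{orth}
Let $(a_k)$ and $(b_k)$ be admissible with the same $k_0$, and let $\beta$ have
bounded derivatives of all orders. The integral kernel $Q_{kl}$ of
$G\mapsto a_k*(\beta\,(b_l*G))$ satisfies, for every $N$,
\begin{equation}\label{Qkl}
|Q_{kl}(z,\zeta)|\leq C_N2^{-N|k-l|}\,2^{md}(1+2^m|z-\zeta|)^{-N},
\quad m=\min(k,l).
\end{equation}
Here $C_N$ depends on $\beta$ and on the constants in \eqref{adm}, but not on
$k_0$.
\end{lemma}

\begin{proof}
By symmetry we may assume $k\geq l$. We have $Q_{kl}(z,\zeta)=a_k*e(z)$ with
$e(y)=\beta(y)b_l(y-\zeta)$. Put $\varrho(y)=|y-\zeta|$. We use only that
$\varrho\geq0$ is Lipschitz and that
\begin{equation}\label{ebound}
|\pd^Le(y)|\leq C2^{l(d+|L|)}(1+2^l\varrho(y))^{-N},\quad|L|\leq N.
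\end{equation}
Note that $1+2^l\varrho(z)\leq C(1+2^l|y|)(1+2^l\varrho(z-y))$. This gives the
claim when $k=l$. If $k>l$, then $k>k_0$. By Taylor's formula, $e(z-y)$ differs
from $\sum_{|L|<N}\pd^Le(z)(-y)^L/L!$ by at most
$$
C|y|^N(1+2^l|y|)^N2^{l(d+N)}(1+2^l\varrho(z))^{-N}.
$$
Integrate against $a_k(y)$, using the second line of \eqref{adm} for the
polynomial and the first line for the remainder. Both contributions are at most
$C2^{-N(k-l)}2^{ld}(1+2^l\varrho(z))^{-N}$.
\end{proof}

\begin{lemma}\label{ansyn}
Let $(a_k)$ be admissible, $\beta\in C_0^\infty(\cc^n)$, $s\in\rr$ and
$0\leq\gamma<1$. Then
\begin{gather}
\bigl\|(2^{ks}\|a_k*F\|_{L^p})_k\bigr\|_{\ell^p}\leq C\|F\|_{X^s(\cc^n)},
\label{anal}\\
\Bigl\|\sum_l\beta\,(a_l*G_l)\Bigr\|_{X^{s+\gamma}(\cc^n)}\leq
C\bigl\|(2^{ls}\|G_l\|_{p,\gamma})_l\bigr\|_{\ell^p}.\label{syn}
\end{gather}
If the right side of \eqref{syn} is finite, the series converges geometrically in
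$X^{s'}(\cc^n)$ for every $s'<s+\gamma$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $k_0$, so after adding zero terms we may assume $k_0=0$.
Write $a_k*F=\sum_la_k*\tilde\Delta_l*\Delta_l*F$. By Lemma~\ref{orth},
$\|a_k*F\|_{L^p}\leq C_N\sum_l2^{-N|k-l|}\|\Delta_l*F\|_{L^p}$, and Young's
inequality for sequences gives \eqref{anal}. For \eqref{syn}, write
$\Delta_k*(\beta\,(a_l*G))(z)$ as
$$
\int Q_{kl}(z,\zeta)\bigl(G(\zeta)-G(z)\bigr)\,d\zeta
+G(z)\,(\Delta_k*\beta)(z)\int a_l .
$$
By \eqref{Qkl} and Minkowski's inequality, the first term has $L^p$ norm at most
$C_N2^{-N|k-l|}2^{-\gamma\min(k,l)}\|G\|_{p,\gamma}$. The second has norm at most
$C_N2^{-N(k+l)}\|G\|_{L^p}$. Young's inequality again gives \eqref{syn}. The last
assertion follows by applying \eqref{syn} to single terms, with $s'-\gamma$ in
place of $s$.
\end{proof}

\begin{defn}\label{defX}
A family $f=\{f^t\}$ of distributions on $D^t$ belongs to $X^{s,j}(\ov\cD)$ if
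the following holds. For each test function $\xi$, the function
$t\mapsto\langle f^t,\xi\rangle$ is of class $C^j$ on the open set
$\{t\colon\supp\xi\subset D^t\}$. Its derivatives are
$\langle\pd_t^if^t,\xi\rangle$, where $\pd_t^if^t\in X^{s-i\kappa}(D^t)$, and the
norm \eqref{norm} is finite.
\end{defn}

These are Banach spaces, and we abbreviate them to $X^{s,j}$. The operator $\db$
maps $X^{s,j}$ boundedly into $X^{s-1,j}$. Since $\cD$ is bounded, the embeddings
on $\cc^n$ give
\begin{equation}\label{emb}
\La^{s,j}\subset H^{s-1,j},\qquad H^{s,j}\subset\La^{s-n,j}.
\end{equation}

\section{A reproducing formula and a parametrix for variable domains}\label{sec3}

The purpose of this section is to turn local homotopy operators on the individual
domains, with no regularity in $t$, into a parametrix for the family.

Multiplication by a function of $t$ commutes with $\db$. By a partition of unity
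on $[0,1]$, it therefore suffices to prove Theorem~\ref{main} for $t$ in a small
compact interval $J$, a neighborhood in $[0,1]$ of a given $t_0$. From now on all
spaces are taken over $J$.

Cover the slice of $\ov\cD$ at $t_0$ by finitely many small balls $V_\mu$. We may
assume that on $3V_\mu\times J$ the set $\cD$ either is everything or has the
form \eqref{graph}. After shrinking $J$, we find $\rho>0$, smaller than the radii
of the balls, and $\chi_\mu,\tilde\chi_\mu\in C_0^\infty(V_\mu)$ such that
$\sum\chi_\mu=1$ on $\ov{D^t}$ for $t\in J$, and $\tilde\chi_\mu=1$ on the
$2\rho$-neighborhood of $\supp\chi_\mu$. Let $M\geq1$ bound the Lipschitz
constants in $x'$ of the functions $h$. In the rotated coordinates that belong to
$V_\mu$, put
$$
\Gamma_\mu=\{y\colon y_d\leq-2M|y'|\},\qquad
Y_{\mu k}=\{y\in\Gamma_\mu\colon2^{-k}\leq|y|\leq\rho\}.
$$
Choose $\ell_k\to0$ such that $|h(x',t)-h(x',t')|<2^{-k}/3$ whenever
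$|t-t'|\leq\ell_k$. In the H\"older case we take $\ell_k=c2^{-k\kappa}$. Since
$-y_d-M|y'|\geq|y|/3$ on $\Gamma_\mu$, we obtain
\begin{equation}\label{cone}
z-Y_{\mu k}\subset D^t\quad\text{if $z\in V_\mu\cap\ov{D^{t'}}$ and
$|t-t'|\leq\ell_k$}.
\end{equation}

For each $k$ choose points $t_{k\nu}\in J$ and a smooth partition of unity
$\{\eta_{k\nu}\}_\nu$ on $J$ such that
\begin{equation}\label{eta}
\supp\eta_{k\nu}\subset\{|t-t_{k\nu}|\leq\ell_k\},\qquad
\sum_\nu|\pd_t^i\eta_{k\nu}|\leq C_i\ell_k^{-i}.
\end{equation}
We call $D_{k\nu}=D^{t_{k\nu}}$ the \emph{frozen domains}, and we put
$$
W^t_{\mu k}=V_\mu\cap\bigcup\{D_{k\nu}\colon t\in\supp\eta_{k\nu}\}.
$$

We now describe the kernels, which are a truncated form of those of Rychkov.
There is a Schwartz function on $\rr$, supported in $[1,\infty)$, with integral
one and with all moments of positive order equal to zero
\cite[proof of Theorem 4.1]{Ry99}. A tensor product in suitable linear
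coordinates gives a Schwartz function $\Phi$ on $\rr^d$ with the same moment
properties, supported in $\Gamma_\mu\cap\{y_d\leq-1\}$. Fix a cut-off $\xi$
supported in $\{|y|<\rho/2\}$ and equal to $1$ near $0$. For an integer
$k_0\geq0$, to be chosen later, put $\Phi_{k_0-1}=0$ and, for $k\geq k_0$,
\begin{gather*}
\Phi_k(y)=\xi(y)2^{kd}\Phi(2^ky),\qquad\var_{\mu k}=\Phi_k-\Phi_{k-1},\\
\psi_{\mu k}=3(\Phi_k+\Phi_{k-1})
-2(\Phi_k*\Phi_k+\Phi_k*\Phi_{k-1}+\Phi_{k-1}*\Phi_{k-1}).
\end{gather*}
Both $\var_{\mu k}$ and $\psi_{\mu k}$ are supported in $Y_{\mu k}$. For $k>k_0$,
each moment of $\Phi_k$, of $\Phi_{k-1}$ and of their convolution products
differs from that of the Dirac measure $\delta_0$ by $O(2^{-kN})$, for all $N$.
Hence $(\var_{\mu k})$ and $(\psi_{\mu k})$ are admissible, with constants
independent of $k_0$. The following sum telescopes:
\begin{equation}\label{calderon}
\sum_{k=k_0}^m\psi_{\mu k}*\var_{\mu k}
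=3\Phi_m*\Phi_m-2\Phi_m*\Phi_m*\Phi_m\longrightarrow\delta_0,\quad m\to\infty.
\end{equation}

If $g\in X^s(D^t)$, then \eqref{cone} shows that $\var_{\mu k}*g$ is defined on
$W^t_{\mu k}$. There it equals $\var_{\mu k}*F$ for every extension $F$ of $g$.
By \eqref{anal},
\begin{equation}\label{block}
[f]_{s,j}:=\sum_{i\leq j}\sup_t\Bigl\|\bigl(2^{k(s-i\kappa)}
\|\var_{\mu k}*\pd_t^if^t\|_{L^p(W^t_{\mu k})}\bigr)_{\mu,k}\Bigr\|_{\ell^p}
\leq C\|f\|_{X^{s,j}}.
\end{equation}

Suppose now that we are given linear operators $K=(K_{\mu k\nu})$. Each
$K_{\mu k\nu}$ acts on the restrictions to $D_{k\nu}$ of forms with coefficients
in $C_0^\infty(V_\mu)$, and its values are forms on $\cc^n$. Assume that
\begin{equation}\label{Kbd}
\|K_{\mu k\nu}g\|_{p,\gamma}\leq C\|g\|_{L^p(D_{k\nu})},
\end{equation}
with $0\leq\gamma<1$ and $C$ independent of $\mu,k,\nu$. For forms
$\alpha_\mu,\beta_\mu$ with coefficients in $C_0^\infty(V_\mu)$, define
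\begin{gather}
G^t_{\mu k}=\sum_\nu\eta_{k\nu}(t)\,K_{\mu k\nu}
\bigl(\alpha_\mu\wedge(\var_{\mu k}*f^t)\bigr),\label{Gdef}\\
\bigl(P(\alpha,K,\beta)f\bigr)^t=\sum_\mu\sum_{k\geq k_0}
\beta_\mu\wedge(\psi_{\mu k}*G^t_{\mu k})\Big|_{D^t}.\label{Pdef}
\end{gather}
The value at $t$ depends only on $f^t$.

\begin{prop}\label{bdd}
For all $s$ and $j$ we have
$\|P(\alpha,K,\beta)f\|_{X^{s+\gamma,j}}\leq C[f]_{s,j}$ for $f\in X^{s,j}$.
Moreover, let $F^t$ be the sum in \eqref{Pdef} before restriction to $D^t$. For
$i\leq j$, the derivative $\pd_t^iF^t$ is bounded in
$X^{s+\gamma-i\kappa}(\cc^n)$, and it is continuous in $t$ in every norm of lower
order.
\end{prop}

\begin{proof}
Let $|t-t_{k\nu}|\leq\ell_k$ and $z\in V_\mu\cap\ov{D_{k\nu}}$. The test function
$\var_{\mu k}(z-\cdot)$ is supported in $D^t$. So $\var_{\mu k}*f^t(z)$ is of
class $C^j$ in $t$, with derivatives $\var_{\mu k}*\pd_t^if^t(z)$. For fixed $k$
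these derivatives are Lipschitz in $z$, uniformly in $t$. Therefore
$t\mapsto\alpha_\mu\wedge(\var_{\mu k}*f^t)$ is of class $C^j$ for the sup norm
on $D_{k\nu}$. By \eqref{Kbd}, $G^t_{\mu k}$ is of class $C^j$ for the norm
$\|\cdot\|_{p,\gamma}$. Leibniz' rule and \eqref{eta} give
\begin{equation}\label{Gest}
2^{k(s-i\kappa)}\|\pd_t^iG^t_{\mu k}\|_{p,\gamma}\leq C\sum_{i'\leq i}
2^{k(s-i'\kappa)}\|\var_{\mu k}*\pd_t^{i'}f^t\|_{L^p(W^t_{\mu k})}.
\end{equation}
Now apply \eqref{syn} to the series differentiated $i$ times. It converges
uniformly in $t$ in all norms of lower order, which justifies the termwise
differentiation and gives the continuity.
\end{proof}

\begin{prop}\label{param}
$(i)$ Let $E_{\mu k\nu}$ be extension by zero from $D_{k\nu}$. Then
$P(\tilde\chi,E,\chi)=I$. In particular, $[\,\cdot\,]_{s,j}$ is an equivalent
norm on $X^{s,j}$.

$(ii)$ Suppose that $K$ satisfies \eqref{Kbd} and that
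\begin{equation}\label{lochtf}
g=\db K_{\mu k\nu}g+K_{\mu k\nu}\db g\quad\text{on $D_{k\nu}\cap V_\mu$}
\end{equation}
for forms $g$ of positive degree. Put
$$
T=P(\tilde\chi,K,\chi),\qquad
R=P(\db\tilde\chi,K,\chi)-P(\tilde\chi,K,\db\chi).
$$
Then, on forms of positive degree,
\begin{equation}\label{TR}
\db T+T\db=I-R,\qquad\db R=R\db.
\end{equation}
\end{prop}

\begin{proof}
Let $t\in\supp\eta_{k\nu}$ and $z\in D^t\cap\supp\chi_\mu$. Apply \eqref{cone}
with the roles of $t$ and $t_{k\nu}$ exchanged. It shows that
$\psi_{\mu k}(z-\cdot)$ is supported in $D_{k\nu}\cap V_\mu$, within the set
where $\tilde\chi_\mu=1$. Let $F$ extend $f^t$, and put $g=\var_{\mu k}*F$. Then
$$
\psi_{\mu k}*E_{\mu k\nu}(\tilde\chi_\mu g)(z)=\psi_{\mu k}*\var_{\mu k}*F(z).
$$
Multiply by $\eta_{k\nu}\chi_\mu$ and sum. By \eqref{calderon} we get the
identity in $(i)$. The equivalence of norms follows from \eqref{block} and
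Proposition~\ref{bdd}.

For $(ii)$, note that $\db g=\var_{\mu k}*\db F$. By \eqref{lochtf}, with
$K=K_{\mu k\nu}$,
$$
\db K(\tilde\chi_\mu g)+K(\tilde\chi_\mu\db g)
=\tilde\chi_\mu g-K(\db\tilde\chi_\mu\wedge g)
\quad\text{on $D_{k\nu}\cap V_\mu$}.
$$
Convolve with $\psi_{\mu k}$, multiply by $\eta_{k\nu}\chi_\mu$, and sum. The
left side becomes $\db Tf-P(\tilde\chi,K,\db\chi)f+T\db f$. By $(i)$, the right
side becomes $f-P(\db\tilde\chi,K,\chi)f$. This is the first identity in
\eqref{TR}. It implies $\db(I-R)=\db T\db=(I-R)\db$.
\end{proof}

We can now compare our spaces with the H\"older spaces of~\cite{GK18}.

\begin{lemma}\label{compare}
Let $\theta=1$ or $j=0$. Then $C^{a,j}(\ov\cD)\subset\La^{a,j}$ for $a\geq j$,
with equality if $a>j$ is not an integer. For every $\theta$ we have
$C^{\infty,j}(\ov\cD)=\bigcap_s\La^{s,j}=\bigcap_sH^{s,j}$.
\end{lemma}

\begin{proof}
The domains $D^t$ are uniformly Lipschitz. By Whitney's extension theorem
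\cite[Chapter VI, \S2]{St70}, the inclusion $C^b(\ov{D^t})\subset\La^b(D^t)$ has
norm bounded independently of $t$, for each $b>0$. For $b=0$ use extension by
zero. This gives the inclusions from left to right. Conversely, by
Propositions~\ref{bdd} and~\ref{param}$(i)$, each $f\in\La^{s,j}$ extends to a
family $F^t$ on $\cc^n$ such that $\pd_t^iF^t$ is bounded in
$\La^{s-i\kappa}(\cc^n)$ and is continuous in $t$ in the lower norms. Since
$\La^b(\cc^n)=C^b(\cc^n)$ for non-integral $b>0$, the reverse inclusions follow.
The last equality follows from \eqref{emb}.
\end{proof}

\section{Boundary regularity for variable pseudoconvex domains}\label{sec4}

In this section we prove Theorem~\ref{main}$(ii)$. We first make the remainder
$R$ small on a bounded range of spaces, and then remove the restriction on the
range.

We use the following theorem of H\"ormander~\cite[Lemma 4.4.1]{Ho90}. Let
$\Omega$ be a pseudoconvex open set in $\cc^n$, and let
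$\lambda\in C^2(\Omega)$ have complex Hessian at least $\tau>0$. For each
$\db$-closed form $g\in L^2(\Omega,e^{-\lambda})$ of positive degree, there is a
solution of $\db v=g$ with
$\int|v|^2e^{-\lambda}\leq(2/\tau)\int|g|^2e^{-\lambda}$.

Let $\pi$ be the orthogonal projection onto $\ker\db$ in
$L^2(\Omega,e^{-\lambda})$, and let $K_\Omega g$ be the minimal solution of
$\db v=\pi g$. Then $K_\Omega$ is linear and has norm at most $(2/\tau)^{1/2}$.
If $g$ and $\db g$ are square integrable, then $K_\Omega\db g=g-\pi g$. Hence
$g=\db K_\Omega g+K_\Omega\db g$.

For $A=1,2,\dots$, let $\mathcal E_A$ be the collection of the spaces $H^{s,j}$
with $|s|\leq A$ and $j\leq A$. As always, $j=0$ if the family is not assumed to
be H\"older in $t$.

\begin{prop}\label{small}
For each $A$ there are operators $T_A$, $R_A$ that satisfy \eqref{TR} and are
bounded on every $H^{s,j}$, and there is a constant $B_A$, such that
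$$
\|R_A^N\|\leq B_A2^{-N},\quad N=0,1,\dots,
$$
on every space in $\mathcal E_A$.
\end{prop}

\begin{proof}
Let $\tau\geq1$ and $w=e^{-\tau|z|^2/2}$. Let $K_{\mu k\nu}$ be the operator
$K_\Omega$ for $\Omega=D_{k\nu}\cap V_\mu$ and $\lambda=\tau|z|^2$, followed by
extension by zero. Then \eqref{lochtf} holds, \eqref{Kbd} holds with $p=2$ and
$\gamma=0$, and
\begin{equation}\label{Kw}
\|wK_{\mu k\nu}g\|_{L^2}\leq(2/\tau)^{1/2}\|wg\|_{L^2(D_{k\nu})}.
\end{equation}
Define $T$ and $R$ as in Proposition~\ref{param}. They are bounded on all
$H^{s,j}$ by Proposition~\ref{bdd}.

The function $w$ is positive and Lipschitz on the closure of $\bigcup V_\mu$. So
we can choose $k_0$, depending on $\tau$, such that
\begin{equation}\label{wcomp}
w(z)\leq(1+2^{k_0}|z-\zeta|)\,w(\zeta),\quad z,\zeta\in\textstyle\bigcup V_\mu.
\end{equation}
Let $[f]^w_{s,j}$ be defined as in \eqref{block}, with
$w\,(\var_{\mu k}*\pd_t^if^t)$ in place of $\var_{\mu k}*\pd_t^if^t$. By
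Proposition~\ref{param}$(i)$ it is an equivalent norm on $H^{s,j}$. We claim
that, on the spaces in $\mathcal E_A$,
\begin{equation}\label{claim}
[Rf]^w_{s,j}\leq C_A\tau^{-1/2}[f]^w_{s,j},
\end{equation}
where $C_A$ is independent of $\tau$ and $k_0$.

It suffices to prove this for each of the two operators $P(\alpha,K,\beta)$ in
$R$. The forms $\alpha_\mu$ and $\beta_\mu$ do not depend on $\tau$ or $k_0$. Let
$G\in L^2$ vanish outside $V_{\mu'}$. Since $\min(k,l)\geq k_0$,
Lemma~\ref{orth}, \eqref{wcomp} and Schur's test give
\begin{equation}\label{schur}
\bigl\|w\,\var_{\mu k}*\bigl(\beta_{\mu'}\wedge(\psi_{\mu'l}*G)\bigr)
\bigr\|_{L^2(V_\mu)}\leq C_N2^{-N|k-l|}\|wG\|_{L^2},
\end{equation}
with $C_N$ independent of $\tau$ and $k_0$. From \eqref{Gdef}, \eqref{eta} and
\eqref{Kw} we get, as in \eqref{Gest},
\begin{multline}\label{Gw}
2^{l(s-i\kappa)}\|w\,\pd_t^iG^t_{\mu'l}\|_{L^2}\\
\leq C\tau^{-1/2}\sum_{i'\leq i}2^{l(s-i'\kappa)}
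\|w\,(\var_{\mu'l}*\pd_t^{i'}f^t)\|_{L^2(W^t_{\mu'l})},
\end{multline}
with $C$ again independent of $\tau$ and $k_0$. On $W^t_{\mu k}$, the convolution
of $\var_{\mu k}$ with $\pd_t^i(Pf)^t$ may be computed from the unrestricted
series \eqref{Pdef}. Take $N\geq|s-i\kappa|+1$ in \eqref{schur}. Then
\begin{multline*}
2^{k(s-i\kappa)}\|w\,(\var_{\mu k}*\pd_t^i(Pf)^t)\|_{L^2(W^t_{\mu k})}\\
\leq C_N\sum_{\mu',l}2^{-|k-l|}\,2^{l(s-i\kappa)}
\|w\,\pd_t^iG^t_{\mu'l}\|_{L^2}.
\end{multline*}
Insert \eqref{Gw} and take the $\ell^2$ norm in $(\mu,k)$. This proves
\eqref{claim}.

Finally, choose $\tau$ with $C_A\tau^{-1/2}\leq1/2$, and then choose $k_0$ as in
\eqref{wcomp}. The resulting operators $T_A=T$ and $R_A=R$ have the stated
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(ii)$]
For positive integers $N_A$, to be chosen, put
$$
U_A=T_A(I+R_A+\dots+R_A^{N_A-1}),\qquad
\Pi_A=R_A^{N_A}\Pi_{A-1},\qquad\Pi_0=I.
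$$
These operators are bounded on every $H^{s,j}$. By \eqref{TR}, $\Pi_A$ commutes
with $\db$, and
\begin{equation}\label{tele}
\db\,U_A\Pi_{A-1}+U_A\Pi_{A-1}\db=(I-R_A^{N_A})\Pi_{A-1}=\Pi_{A-1}-\Pi_A.
\end{equation}
By Proposition~\ref{small} there are constants $B_A'\geq1$, independent of the
choice of $N_A$, such that $\|U_A\|\leq B_A'$ on the spaces in $\mathcal E_A$.
Suppose that $N_1,\dots,N_{A-1}$ have been chosen. Then $\Pi_{A-1}$ is uniformly
bounded on the spaces in $\mathcal E_A$. So we can choose $N_A$ so large that
$$
\|\Pi_A\|\leq2^{-A}/B'_{A+1}\quad\text{on the spaces in $\mathcal E_A$}.
$$
A given space $H^{s,j}$ belongs to $\mathcal E_{A-1}$ for all large $A$, and then
$\|U_A\Pi_{A-1}\|\leq2^{1-A}$ on it. Hence
$$
S=\sum_{A\geq1}U_A\Pi_{A-1}
$$
converges in operator norm on every $H^{s,j}$, and $\Pi_A\to0$ there. Summing
\eqref{tele} gives $\db S+S\db=I$.

Each term acts on the fibers separately, hence so does $S$. Any $f\in H^s(D^t)$
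is the value at $t$ of a family in $H^{s,j}$, obtained by restricting one
extension of $f$ to all the domains. Thus $S^t$ is defined on
$\bigcup_sH^s(D^t)$ and satisfies \eqref{htf}.
\end{proof}

\section{Boundary regularity for variable strictly pseudoconvex
domains}\label{sec5}

We now show that a uniform local estimate from $L^\infty$ to $C^\gamma$ on the
individual domains implies all higher order estimates for the family. We then
verify that estimate for strictly pseudoconvex domains.

\begin{defn}
Let $0<\gamma<1$. The family satisfies \emph{condition} $(E_\gamma)$ if each
point of $\ov\cD$ has a neighborhood $V\times J$ with the following property. For
$t\in J$ there are linear operators $K^t$, acting on the restrictions to $D^t$ of
forms $g$ of positive degree with coefficients in $C_0^\infty(V)$, such that
$$
g=\db K^tg+K^t\db g\ \text{ on $D^t\cap V$},\qquad
\|K^tg\|_{C^\gamma(D^t\cap V)}\leq C\sup_{D^t}|g|.
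$$
Here $C$ is independent of $t$. No regularity of $K^t$ in $t$ is required.
\end{defn}

\begin{thm}\label{transfer}
Let $\{D^t\}$ and $j$ be as in Theorem~\ref{main}, and assume $(E_\gamma)$. There
are homotopy operators such that $S\colon\La^{s,j}\to\La^{s+\gamma,j}$ is bounded
for all $s\in\rr$ and all $j$.
\end{thm}

\begin{proof}
In section~\ref{sec3}, take the balls $V_\mu$ and the interval $J$ so small that
$(E_\gamma)$ applies on each $V_\mu\times J$. Let $K_{\mu k\nu}$ be
$K^{t_{k\nu}}$ followed by Whitney's linear extension operator for $C^\gamma$
functions. The norm of the latter is independent of the set
\cite[Chapter VI, Theorem 3]{St70}. Then \eqref{lochtf} holds, and \eqref{Kbd}
holds with $p=\infty$. By Propositions~\ref{bdd} and~\ref{param}, we obtain
operators $T$ and $R$ that satisfy \eqref{TR} and map $\La^{s,j}$ boundedly into
$\La^{s+\gamma,j}$ for all $s$ and $j$.

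Let $S_0$ be the operator of Theorem~\ref{main}$(ii)$. Fix $N$ with
$N\gamma\geq n+2$, and put
$$
S=T(I+R+\dots+R^{N-1})+S_0R^N.
$$
Then $\db S+S\db=(I-R^N)+R^N=I$. The first term of $S$ gains $\gamma$
derivatives. By \eqref{emb}, $R^N$ maps $\La^{s,j}$ into $H^{s+n+1,j}$. This
space is preserved by $S_0$ and is contained in $\La^{s+1,j}$.
\end{proof}

The next lemma is the classical $\frac12$-estimate. We go through its proof only
to check that the constant is uniform.

\begin{lemma}\label{half}
A family of strictly pseudoconvex domains with $C^{2,0}$ boundary satisfies
$(E_{1/2})$.
\end{lemma}

\begin{proof}
Near a point of $\cD$ we use the Bochner--Martinelli operator. Let $(z_0,t_0)$ be
a boundary point. Apply Narasimhan's lemma to $D^{t_0}$. After a local
holomorphic change of coordinates with $z_0=0$, and after replacing $r^t$ by
$e^{Cr^t}-1$, the real Hessian of $r^{t_0}$ is positive definite at $0$. By
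continuity, the Hessian of $r^t$ is at least $c>0$ for $|z|\leq2\epsilon$ and $t$
near $t_0$. Put $\tilde r^t=r^t+\xi(|z|^2)$. Here $\xi$ is smooth, convex and
nondecreasing, vanishes on $(-\infty,\epsilon^2]$, and is so large at
$4\epsilon^2$ that $\tilde r^t\geq1$ for $|z|=2\epsilon$. Then
$$
N^t=\{|z|<2\epsilon\colon\tilde r^t<0\}
$$
is a strictly convex subdomain of $D^t$ that agrees with $D^t$ in
$\{|z|<\epsilon\}$. For $t$ near $t_0$, the $C^2$ norm of $\tilde r^t$ is bounded
and all $N^t$ contain a fixed ball. By convexity, $|\nabla\tilde r^t|$ is bounded
below on $\pd N^t$.

Let $K^t$ be Henkin's operator on $N^t$ for the Leray map $\tilde r^t_\zeta$. It
satisfies $g=\db K^tg+K^t\db g$ for forms $g\in C^1(\ov{N^t})$ of positive degree
\cite[Chapters 1 and 2]{HL84}. It is the sum of two terms. The first is the
Bochner--Martinelli integral over $N^t$, whose $C^{1/2}$ norm is at most
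$C\sup|g|$. The second is an integral over $\pd N^t$, which is absent if $n=1$.
For $\zeta\in\pd N^t$ and $z\in N^t$, put $F=\tilde r^t_\zeta\cdot(\zeta-z)$ and
$\delta=\dist(z,\pd N^t)$. Then
$$
c\,(\delta+|\operatorname{Im}F|+|\zeta-z|^2)\leq|F|\leq C|\zeta-z|.
$$
The boundary kernel and its $z$-gradient are $O(|F|^{-2}|\zeta-z|^{3-2n})$. For
$|\zeta-z|<c$, the function $\sigma=\operatorname{Im}F$ can be completed to $C^1$
coordinates $(\sigma,y)\in\rr\times\rr^{2n-2}$ on $\pd N^t$ with
$|y|\leq C|\zeta-z|$. So the boundary integral and its gradient are bounded by
$C\sup|g|$ times
$$
1+\int\frac{d\sigma\,dy}{(\delta+|\sigma|+|y|^2)^2|y|^{2n-3}}
\leq C\delta^{-1/2}.
$$
The Hardy--Littlewood lemma gives the $C^{1/2}$ estimate. All constants depend
only on the uniform bounds listed above. We take for $V$ a small ball inside
$\{|z|<\epsilon\}$.
\end{proof}

Theorem~\ref{transfer} and Lemma~\ref{half} prove Theorem~\ref{main}$(i)$.
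Corollary~\ref{cor} follows from Theorem~\ref{main} and Lemma~\ref{compare}, with
$u^t=S^tf^t$. The infinite values of $a$ and $j$ are covered because $S$ does not
depend on $s$ or $j$.

\section{The $\db$-equation on a family of Stein manifolds}\label{sec6}

The construction above is local except for the weight $|z|^2$. We use this to let
the ambient manifold and its complex structure vary.

Let $\cM$ be a smooth family of complex manifolds $M^t$, $t\in[0,1]$. Thus $\cM$
is covered by charts $(z,t)$ whose transition maps $(z,t)\mapsto(\Psi^t(z),t)$
are smooth and are holomorphic in $z$. Let $\cD$ be a relatively compact open
subset of $\cM$, with fibers $D^t$. We require the conditions on the boundary to
hold in some chart near each boundary point, and pseudoconvex now means locally
pseudoconvex. The space $X^{s,j}(\ov\cD)$ is defined by taking coefficients in
finitely many relatively compact charts that cover $\ov\cD$. A change of chart
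adds to $\pd_t$ a first order operator in $z$ with smooth coefficients. Since
$\kappa\geq1$, the space does not depend on the charts.

\begin{thm}\label{stein}
If each $M^t$ is Stein, then Theorem~\ref{main} and Corollary~\ref{cor}$(i)$,
$(ii)$ hold for $\cD$.
\end{thm}

\begin{proof}
Let each $3V_\mu\times J$ lie in a chart of its own. The partition of unity
$\{\chi_\mu\}$ is now taken on $\cM$, so that $\chi_\mu$ depends smoothly on $t$
in the $\mu$-th chart. The function $\tilde\chi_\mu$ is still independent of $t$
there. The frozen sets $D_{k\nu}\cap V_\mu$, the convolutions and the operators
$K_{\mu k\nu}$ are all taken in this chart. Thus the $\mu$-th summand of
\eqref{Pdef} is computed in a single chart. Derivatives in $t$ that fall on
$\chi_\mu$ produce terms of the same form with fewer derivatives on
$G^t_{\mu k}$. Hence section~\ref{sec3}, the deduction of
Theorem~\ref{main}$(ii)$ from Proposition~\ref{small}, and section~\ref{sec5} are
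unchanged. It remains to prove \eqref{claim}.

Extend a smooth strictly plurisubharmonic function on $M^{t_0}$ to a smooth
function $\lambda$ on $\cM$. After shrinking $J$, its complex Hessian in $z$ is
at least $c>0$ on each $V_\mu\times J$. Put $w=e^{-\tau\lambda/2}$, and construct
$K_{\mu k\nu}$ with the weight $\tau\lambda(\cdot,t_{k\nu})$. Since $\ell_k\to0$,
for large $k_0$ the weights $w(\cdot,t)$ and $w(\cdot,t_{k\nu})$ differ by at
most a factor $2$ when $|t-t_{k\nu}|\leq\ell_k$. So \eqref{Gw} holds, with
$\pd_t$ taken in the chart $\mu'$. Let $\dist$ be a Riemannian distance on $\cM$,
truncated at $1$. For large $k_0$, \eqref{wcomp} holds on each fiber with
$\dist(z,\zeta)$ in place of $|z-\zeta|$.

Consider the $(\mu',l)$ term of \eqref{Pdef} in the chart $\mu$, and multiply it
by a fixed cut-off that equals $1$ on $2V_\mu$. By the chain rule, the
coefficients of its $i$-th derivative in $t$ are sums of terms
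$$
\beta(y,t)\,2^{l|L|}\,(b_l*\pd_t^{i'}G^t_{\mu'l})(\Psi^t(y)),\qquad
b_l=2^{-l|L|}\pd^L\psi_{\mu'l},\quad|L|+i'\leq i.
$$
Here $\beta$ is smooth, is independent of $\tau$ and $k_0$, and has compact
support in the overlap of the two charts. The sequence $(b_l)$ is admissible with
constants independent of $k_0$. We have $2^{l|L|}\leq2^{l(i-i')\kappa}$, so
\eqref{Gw} absorbs this factor. It is therefore enough to prove \eqref{schur} for
the operator with kernel
$$
Q(z,\zeta)=\int\var_{\mu k}(z-y)\,\beta(y,t)\,b_l(\Psi^t(y)-\zeta)\,dy,
\quad z\in V_\mu,\ \zeta\in V_{\mu'}.
$$
If $k\geq l$, the function $e(y)=\beta(y,t)b_l(\Psi^t(y)-\zeta)$ satisfies
\eqref{ebound} with $\varrho(y)=\dist(y,\zeta)$. The proof of Lemma~\ref{orth}
then gives \eqref{Qkl} for $Q$, with $\dist(z,\zeta)$ in place of $|z-\zeta|$. If
$k<l$, we first take $\Psi^t(y)$ as the variable of integration and exchange the
roles of the two kernels. Balls of radius $\delta$ in the fibers have volume
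$O(\delta^d)$, so Schur's test applies as before. This proves \eqref{claim}.
\end{proof}

\section{Counterexamples for rough dependence on the parameter}\label{sec7}

We first prove Theorem~\ref{sharp}. The form is of the type used in Stein's
example for a fixed ball (see~\cite{Ke71}). The new ingredient is a perturbation
of the ball that moves the extremal discs around small circles.

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $m\geq m_0$, with $m_0$ large, put
$$
\sigma_m=m^{1/4}2^{-m/2},\qquad L_m=m2^{-m/2},\qquad
\delta_m=(m^22^{-m})^{1/\theta}.
$$
Choose disjoint intervals $I_m=[t_m,t_m+\delta_m]\subset[0,1]$ that accumulate
only at $0$. Let $c_0$ be a smooth map from $[0,1]$ to the closed unit disc which
vanishes near $0$ and $1$ and whose image contains the unit circle. Let
$\xi\in C_0^\infty(\cc)$ be real and equal to $1$ on the unit disc. For
$t\in I_m$, put $c(t)=\sigma_mc_0((t-t_m)/\delta_m)$ and
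$$
r^t(z)=|z_1|^2+|z_2-c(t)\xi(z_2/L_m)|^2+|z_3|^2+\dots+|z_n|^2-1.
$$
For the other values of $t$, put $r^t=|z|^2-1$. Let $D^t=\{r^t<0\}$.

On $I_m$, the difference $r^t-(|z|^2-1)$ has $C^2$ norm
$O(\sigma_m/L_m)=O(m^{-3/4})$. It is $O(\sigma_mL_m)=O(\delta_m^\theta)$, its
$t$-derivative is $O(\delta_m^{\theta-1})$, and it vanishes at the end points.
Hence the domains are strictly convex, have $C^{2,0}$ boundary, and are
$\theta$-H\"older in $t$. They all lie in $\{|z_1|<1\}$. On that set, the
lacunary series
$$
f=\sum_m2^{-ma}z_1^{2^m}\,d\ov z_2
$$
is $\db$-closed and of class $\La^a$.

Let $u^t$ be as in the theorem. It is holomorphic in $z_1$. Fix $m$ and write
$\lambda=2^m$. For $|w|\leq\sigma_m$ and $t\in I_m$, the set
$\{z_1\colon(z_1,w,0)\in D^t\}$ is the disc of radius $(1-|w-c(t)|^2)^{1/2}$. Let
$U(w,t)$ be the coefficient of $z_1^\lambda$ in $u^t(z_1,w,0)$. Then
$\pd U/\pd\ov w=\lambda^{-a}$. The $\lambda$-th Fourier coefficient of a $\La^s$
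function on a circle, $s>0$, is $O(\lambda^{-s})$. Applying this on the boundary
of the disc gives
$$
|U(c(t),t)|\leq C\lambda^{-a-1/2},\qquad
|\pd_tU(w,t)|\leq C\lambda^{-b}(1-4\sigma_m^2)^{-\lambda/2}
\leq C\lambda^{-b}e^{4\sqrt m}.
$$
Every $w$ with $|w|=\sigma_m$ equals $c(t)$ for some $t\in I_m$. Therefore
$$
\max_{|w|=\sigma_m}|U(w,t_m)|\leq
C\lambda^{-a-1/2}+C\delta_m\lambda^{-b}e^{4\sqrt m}.
$$
By Stokes' theorem,
$\int_{|w|=\sigma_m}U(w,t_m)\,dw=2\pi i\sigma_m^2\lambda^{-a}$. So the maximum is
at least $\sigma_m\lambda^{-a}$. Dividing by $\lambda^{-a-1/2}$, we obtain
$$
m^{1/4}\leq C+Cm^{2/\theta}e^{4\sqrt m}\,2^{m(a+1/2-1/\theta-b)}.
$$
As $m\to\infty$, this forces $b\leq a+\frac12-\frac1\theta$.
\end{proof}

\begin{exmp}\label{contex}
Let $\omega(x)=1/\log(1/x)$ for $0<x\leq\frac12$, and let $\omega(0)=0$. Let
$D^t$ be the ball of radius $1+\omega(|t-\frac12|)$ about the origin. Extend
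$v(z_1)=\sum_me^{-m^{1/3}}z_1^m$ from the closed unit disc to a smooth function
on $\cc$. Put $f^t=\db v$ for $t>\frac12$ and $f^t=0$ for $t\leq\frac12$. Since
$\db v=0$ on $D^{1/2}$, we have $\pd_tf^t=0$ on $\cD$ and
$\{f^t\}\in C^{\infty,\infty}(\ov\cD)$.

Suppose that $\db u^t=f^t$, that $u^t$ is $C^1$ in $t$, and that $u^t$ and
$\pd_tu^t$ are bounded on $\cD$. On the $z_1$-axis, the functions $u^{1/2-x}$ and
$u^{1/2+x}-v$ are holomorphic and uniformly bounded for $|z_1|<1+\omega(x)$.
Also, $u^{1/2+x}-u^{1/2-x}=O(x)$ for $|z_1|<1$. Cauchy's estimates give
$$
e^{-m^{1/3}}\leq C(1+\omega(x))^{-m}+Cx.
$$
For $x=e^{-\sqrt m}$ the right side is $O(e^{-\sqrt m/2})$, a contradiction.
Hence there is no solution in $C^{1,1}(\ov\cD)$.
\end{exmp}

\end{document}
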